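# Order-Preserving Suffix Trees in Sublinear Time and Compact Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The order-preserving suffix tree (OPST) indexes the trends that occur in a time series. For a string of length $n$ over $\sigma$ letters, Li, Zuba, Loukides, Pissis and Matsangidou construct it in $O(n\log\sigma)$ time and $O(n)$ words. The string itself, however, fits in $O(n/\log_\sigma n)$ words. We give a deterministic algorithm that builds a compressed OPST from the packed string in $O(n\log\sigma/\sqrt{\log n})$ time and $O(n\log\sigma)$ bits of total working space, for every $2\le\sigma\le n$. Navigation, edge labels, suffix links and frequencies take polylogarithmic time. The construction time is $o(n)$ whenever $\log\sigma=o(\sqrt{\log n})$, and the space is optimal for the supported operations.

## 1 Introduction

In many analyses of a time series, the relative order of the values matters more than the values. Two strings $x,y$ of equal length are *order-preserving* (OP), written $x\approx y$, if $x[i]\le x[j]\iff y[i]\le y[j]$ for all $i,j$. For instance, $3\,1\,4\,1\approx 6\,2\,9\,2$. The *OP suffix tree* of Crochemore et al. [6] groups the fragments of a string by this relation. Li et al. [14] use it to mine frequent patterns, and they construct it in $O(n\log\sigma)$ time and $O(n)$ words. The construction in [6] takes $O(n\sqrt{\log n})$ time.

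Any algorithm that writes the tree out needs $\Omega(n)$ time and words, a factor $\log_\sigma n$ more than the input size. Kempa and Kociumaka [13] passed this barrier for ordinary suffix trees by building a compressed representation directly. Their approach uses the fact that strings which match piece by piece also match as a whole. This fails for $\approx$, since letters at any distance constrain each other. Our goal is to pass the barrier in the OP setting.

**Contributions.** Let $T=n\log\sigma/\sqrt{\log n}$.

1. We preprocess a string in $O(T)$ time and $O(n\log\sigma)$ bits so that any two fragments can be compared in the OP sense in $\log^{O(1)}n$ time (Theorem 1).
2. Within the same bounds, we construct a compressed OPST (Theorem 2). This divides the time bound of [14] by $\sqrt{\log n}$ and its space bound by $\log_\sigma n$. It also improves on [6] for all $\sigma=n^{o(1)}$. For $\log\sigma\le\sqrt{\log n}$, the construction bounds are those of [13] for ordinary suffix trees.

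Both results are deterministic. The price of compression is that an operation takes polylogarithmic time, with a large absolute constant in the exponent. For $\log\sigma=\omega(\sqrt{\log n})$, the bound $T$ is superlinear. It is the time that [14] already spends on its letter oracle, whose queries our structure also answers.

## 2 Preliminaries

We use a word RAM with $\Theta(\log n)$-bit words. The input $w[0..n-1]$ over $[0,\sigma)$ is packed with $\lceil\log\sigma\rceil$ bits per letter.

Following [6, 14], $\mathsf{LastCode}(x)$ gives the rightmost positions of the predecessor and the successor of the last letter of $x$ among its earlier letters. The sequence of these codes over all prefixes is $\mathsf{PrefCode}(x)$, which we call the *shape* of $x$. Two strings are OP if and only if their shapes are equal.

A string $x$ with $k$ distinct letters has $2k+1$ *slots*: the letters themselves and the open intervals they delimit. Given the shape of $x$, the shape of $ax$ and the slot of $a$ determine each other. We represent a slot of a fragment of $w$ by an integer or half-integer in it.

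**Near codes.** Let $p\le e$. The *lower neighbour* of $p$ is the leftmost occurrence in $w[p+1..e]$ of the largest letter $\le w[p]$. The *upper neighbour* is the leftmost occurrence of the smallest letter $\ge w[p]$. A missing neighbour is placed at $p$ itself. The *near code* $\nu(p,e)$ consists of the distance from $p$ to the nearer of the two neighbours and a tag: *lower*, *upper*, or *equal* if they coincide.

**Example 1.** For $w=5\,2\,8\,3\,4\,6$, the codes $\nu(0,1),\dots,\nu(0,5)$ are (0, upper), (1, lower), (2, upper), (2, upper), (4, lower). At $e=4$ the lower neighbour changes but the code does not.

The code $\nu(p,e)$ depends only on the shape of $w[p..e]$, and it identifies the slot of $w[p]$ in $w[p+1..e]$. Induction from right to left gives the following.

**Observation 1.** $w[i..i+d]\approx w[j..j+d]$ if and only if $\nu(i+k,i+d)=\nu(j+k,j+d)$ for all $0\le k\le d$.

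**Known tools.** The wavelet tree of $w$ can be built in $O(T)$ time and $O(n\log\sigma)$ bits ([1, 17]; see [12, Section 2.3]). Its standard traversals give the first tool.

**Lemma 1 (Letter oracle).** Given a fragment of $w$ and a number, we can find the leftmost and rightmost occurrences in the fragment of the number's predecessor and successor in $O(\log^2n)$ time.

Thus any single code takes $O(\log^2n)$ time. So does testing whether two OP fragments remain OP when extended by one letter.

**Lemma 2.** A packed string $c$ of $N$ symbols, each of $r=O(\log N)$ bits, can be preprocessed deterministically in $O(Nr/\log N)$ time and words so that:

* (a) [12] ordinary longest common extension (LCE) queries take $O(1)$ time;
* (b) [7] for any $\rho\le N/6$, a *$3\rho$-synchronizing set* $Y\subseteq[0,N-6\rho]$ of size $O(N/\rho)$ can be listed in $O(N/\rho)$ time. That is, whether $i\in Y$ depends only on $c[i..i+6\rho)$, and, for $i\le N-9\rho+1$, the set $Y$ misses $[i,i+3\rho)$ exactly when $c[i..i+9\rho-1)$ has a period $\le\rho$.

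**Packed computation.** The alphabet is *small* if $\sigma\le\sqrt{\log n}$ and *large* otherwise. Put
$$\lambda=\log\min\{\sigma,\sqrt{\log n}\},\qquad b=\Theta(\sqrt{\log n}/\lambda),\qquad \theta=(\log\sigma)/\lambda,$$
with $b$ a power of two. Then $T=\Theta(n\theta/b)$, so we may spend $O(\theta)$ time per $b$ letters.

Consider a machine with $O(1)$ tapes of $r$-bit cells, $r=O(\log n)$, and a control state of $O(r+\log^{2/3}n)$ bits. In one *step* it applies a constant-time function to its state and the scanned cells, and moves its heads. We can simulate $N$ steps in $O(1+Nr/\log n)$ time, as in [11]. For $r\le\varepsilon\log n$, a table of $O(\sqrt n)$ entries performs $\Theta(\log n/r)$ steps at once. For larger $r$, we simulate directly. We use two consequences for large alphabets.

* **(P1)** With $O(\log\sigma)$-bit cells, $b(\log\log n)^{O(1)}$ steps take $O(\theta)$ time. Hence $(\log\log n)^{O(1)}$ steps per letter take $O(T)$ time overall.
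* **(P2)** We can sort $N=\sigma^{O(1)}$ records of $O(\log\sigma)$ bits in $O(1+N\theta/b)$ time and $O(N\log\sigma)$ bits. Use merge sort on tapes if $\log N\le\sqrt{\log n}$, and radix sort in base $N$ otherwise.

## 3 The Compressed OP Suffix Tree

$\mathsf{OPST}(w)$ is the compacted trie of the shapes of the suffixes of $w$, each followed by a delimiter. We address a node, explicit or implicit, by a witness position $i$ and a string depth $d$. The leaf of suffix $i$ is $(i,n-i+1)$. We support these operations:

1. $\mathsf{Locus}$ of a fragment, $\mathsf{Witness}$, $\mathsf{Depth}$ and $\mathsf{SufLink}$;
2. the label of any edge of the uncompacted trie;
3. equality of nodes and lowest common ancestors;
4. the number of leaves below a node, and the $k$th of them in some fixed order;
5. the nearest branching ancestor, and the nearest branching node or leaf below;
6. the child with a given label;
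7. the list of children, sorted by label.

The explicit tree keeps some non-branching nodes as targets of suffix links. Here every node has an address and $\mathsf{SufLink}(i,d)=(i+1,d-1)$, so we do not single those nodes out. We also do not provide lexicographic ranks of leaves, which are not part of the tree in [14].

Operation 2 determines the shape of $w$. There are $2^{\Omega(n\log\sigma)}$ shapes, so $\Omega(n\log\sigma)$ bits are necessary.

## 4 Comparing Fragments

We first treat large alphabets. We sort a sparse set of prefixes of $w$, reading their near codes $b$ at a time, and then reduce arbitrary comparisons to this set.

### 4.1 Combinatorial Results

The first lemma says that near codes change rarely. Cut a string $z$ over $[0,\sigma)$ into a prefix and a suffix. Call the positions of the prefix *rows* and those of the suffix *columns*.

**Lemma 3.** Suppose that $|z|=\sigma^{O(1)}$ and that the positions of $z$ are given sorted by letter, with ties broken by increasing position. In $O(|z|)$ steps we can compute the code of every row at the cut, and $O(|z|)$ triples $(p,e,\nu(p,e))$ that include every row $p$ and column $e$ with $\nu(p,e)\ne\nu(p,e-1)$.

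*Proof.* We perform the following two searches in the sorted list, and their mirror images with the alphabet order reversed.

For a row $p$, find the first later entry that is a row $u>p$. It is the upper neighbour of $p$ at the cut. The least column between the two entries is where this neighbour first changes. (If $u$ does not exist, consider all later entries.) Combining both orders gives the code at the cut and the first column where either neighbour changes. We emit the triple of that column. We also emit the triple of the next occurrence of $z[p]$, if it is a column.

For a column $e$, find the first later entry that is a column $e'<e$. Let $p$ be the greatest row between the two entries, that is, the last row with a letter in $(z[e],z[e']]$. If $z[p]<z[e']$ and $z[e]$ does not occur in $z[p+1..e-1]$, then $e$ and $e'$ are the neighbours of $p$ at column $e$. In that case we emit the triple. The previous occurrence of $z[e]$ is read from the preceding entry.

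Each search is a nearest-smaller-value scan with a stack that also keeps the minimum or maximum between consecutive stack entries. It takes $O(|z|)$ steps.

Now suppose that the code of $p$ changes at $e$. The case $z[e]=z[p]$ is covered, so let $z[e]<z[p]$ by symmetry. Then $e$ is the new lower neighbour. If the upper neighbour is a column, the search from $e$ finds that column and $p$. Otherwise the upper neighbour has not changed since the cut, and it is nearer than every column. The code points to it from the first change of the lower neighbour onwards. So $e$ is that first change, and the search from $p$ finds it. ∎

Applying Lemma 3 everywhere at every length scale would be too expensive. The next lemma identifies regions of total length $O(n)$, summed over all scales, that will suffice.

Let $\operatorname{lcs}(e,e')$ be the largest $d$ with $w(e-d..e]\approx w(e'-d..e']$. Fix a set $S$ of positions, called *samples*. For $e\in S$, define:

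* $m(e)$, the maximum of $\operatorname{lcs}(e,e')$ over samples $e'>e$;
* $\operatorname{gap}(e)$, the distance to the preceding sample, or $\infty$ for the first sample;
* $\operatorname{loss}(e)$, the maximum of $\operatorname{lcs}(e,e')$ over samples $e'$ with a different gap.

Empty maxima are $0$. The set $S$ is *stable* if its losses sum to $O(n)$.

Let $e^-$ precede $e$ in $S$. If $m(e)>\operatorname{loss}(e)$ and $e'$ attains $m(e)$, then $e'-\operatorname{gap}(e)$ is a sample. Hence in every case
$$m(e^-)\ge m(e)-\operatorname{gap}(e)-\operatorname{loss}(e).\tag{1}$$

A *scale* is a power of two $\ell\in[\log^2n,n]$, and an *$\ell$-block* is an interval $[k\ell,(k+1)\ell)$. A sample is an *$\ell$-root* if $m(e)<4\ell$. The *$\ell$-root of $e$* is $e$ itself in that case, and otherwise the last sample $e'$ with $\operatorname{lcs}(e,e')\ge4\ell$. A sample $e$ is *exposed* if $[e,e+2\ell]$ contains an $\ell$-root. It is *$\ell$-active* if it is exposed and $\operatorname{lcs}(e,e')\ge\ell/2$ for another exposed sample $e'$.

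**Lemma 4.** If $S$ is stable, then the $\ell$-blocks containing $\ell$-active samples have total length $O(n)$, summed over all scales.

*Proof.* By (1), the polygonal curve through the points $(e,m(e))$ has length $O(n)$. Call $e$ *critical* at scale $\ell$ if $m(e)\ge\ell/4$ and there is an $\ell$-root within distance $3\ell$.

Over $[e-3\ell,e+3\ell]$, the curve then has a point of height $\ge\ell/4$ and a point of height $<4\ell$. Either it stays in the band of heights $[\ell/8,8\ell]$ throughout this interval, or it travels at least $\ell/8$ vertically inside the band. So it has length $\Omega(\ell)$ in the band near $e$, except possibly for $O(1)$ blocks at the ends of the curve. Each point of the curve is charged by $O(1)$ blocks over all scales. Thus the blocks containing critical samples have total length $O(n)$.

Split these blocks into *segments* of length at most $\ell/4$, so that every sample with loss $\ge\ell/4$ is first in its segment. By stability, charging $\ell$ to every segment still costs $O(n)$ over all scales.

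Let $e$ be active but not critical. Its exposed partner $e'$ satisfies $e'<e$ and is therefore critical. Let $f$ be the first sample in the segment of $e'$, and put $\delta=e-e'$. Every sample $g\in(f,e']$ has $\operatorname{lcs}(g,g+\delta)\ge\ell/4>\operatorname{loss}(g)$. Walking left from $e'$ and $e$, we therefore meet equal gaps. It follows that $f+\delta$ is a sample, and $\operatorname{lcs}(f,f+\delta)\ge\ell/4$.

If $f+\delta$ is not the last sample with this property, then $m(f+\delta)\ge\ell/4$ and it is critical. So $e$ lies within $\ell/4$ of a critical sample or of one designated sample per segment. ∎

### 4.2 Sorting the Samples

A *read at distance $d$* from position $e$ returns the $b$ codes $\nu(p,e)$ with $d\le e-p<d+b$. Let $L$ be the least power of two that is at least $\sigma\log^4n$.

**Tables.** For a scale $\ell<L$ and an $\ell$-block $[x,x+\ell)$, apply Lemma 3 with this block as the columns and $[x-4\ell,x)$ as the rows. Divide the rows into strips of $b$, and sort the triples of each strip by column. Store the $b$ current codes of the strip initially and after every $b$ triples. A read concerns at most two strips. In each, it finds the last applicable snapshot and applies fewer than $b$ triples, in $O(b\log b)$ steps.

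We find snapshots with a search tree of degree $b$, whose height is $O(\log\ell/\log b)=O(\theta)$. If $b\log\sigma\le\log n$, a node is scanned in constant time. Otherwise $\theta=\Omega(\sqrt{\log n})$ and we use a fusion tree [18], which takes $O(1)$ words and construction time per key and searches $b$ keys in constant time.

By (P1) and (P2), this *table* takes $O(\ell\log\sigma)$ bits and is built in $O(\ell\theta/b)$ time. It serves any read from its block at a distance in $[\ell,2\ell)$ in $O(\theta)$ time. We build a table when it is first needed. Tables of total length $O(n)$ fit our time and space bounds.

**Long distances.** Suppose $L<n$. A position is *rare* if its letter does not recur within the next $L$ positions. An interval of length $L$ contains at most $\sigma$ rare positions. For any other $p$ and all $e\ge p+L$, the code $\nu(p,e)$ points to the next occurrence of $w[p]$. We precompute these codes by sorting overlapping fragments of length $2L$. A read at distance $\ge L$ then takes $O(\theta)$ time, unless it includes a rare position. In that case the letter oracle serves it in $O(b\log^2n)$ time.

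**Lemma 5.** Let $S$ be stable, with $|S|=O(n/\log^5n)$. In $O(T)$ time and $O(n\log\sigma)$ bits we can build a structure that returns the lcs of two samples, or the $\ell$-root of a sample, in $O(\log n)$ time.

*Proof.* Insert the samples from right to left into a balanced search tree, ordered by the sequences $\nu(e,e),\nu(e-1,e),\dots,\nu(0,e)$. Store the lcs of consecutive elements, its subtree minima, and the subtree maxima of positions. This supports both queries on the samples inserted so far.

While inserting $e$, keep a stored sample $g$ and the value $h=\operatorname{lcs}(e,g)$. To initialize them, let $e^+$ be the sample inserted last. If $m(e^+)>\operatorname{loss}(e^+)$, take the sample and the match length supplied by the proof of (1). Otherwise *restart* with any sample and length $0$. In both cases, extend the match by reads.

To compare $e$ with a tree element $f$, query $h'=\operatorname{lcs}(g,f)$. If $h'\ne h$, then $\operatorname{lcs}(e,f)=\min(h,h')$. Otherwise extend the match with $f$ from length $h$, and set $g=f$. The first mismatching codes decide the order. At the end of the search, $h=m(e)$.

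Reads at distances below $2\log^2n$ use the letter oracle. For a larger distance in $[\ell,2\ell)$ with $\ell<L$, we first replace the stored sample by its $\ell$-root, which gives the same codes. We then use tables.

*Reads.* By telescoping as in (1), $O(n)$ codes are matched in total. This accounts for $O(T)$ time. Each insertion makes $O(\log n)$ unsuccessful reads. These, the short distances and the tree queries cost $O(\log^4n)$ per sample.

A position is matched again only after a restart discards a match that covers it, and the discarded matches have total length $O(n)$. Positions in a discarded match shorter than $L$ are never again read at distance $\ge L$. Hence only $O(\sigma n/L)$ successful long-distance reads include a rare position. They cost $O(n/\log n)$ together.

*Tables.* Consider the reads at scale $\ell$ during the insertion of $e$. Every root used has lcs at least $\ell$ with $e$. If $m(e)<4\ell$, then $e$ and all these roots are active. Otherwise the roots are still active if there are at least two of them. The remaining tables, at most two, are charged to the codes at distances $[2\ell,4\ell)$, which this insertion goes on to match. By Lemma 4, the tables have total length $O(n)$. ∎

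### 4.3 Choosing the Samples

Let $\rho=\lceil\log^5n\rceil$. Define an ordinary string $c$ whose symbol $c[p]$ records three things:

* how many of the previous $\rho$ letters are smaller than $w[p]$;
* whether one of them equals $w[p]$;
* how many of the next $\rho$ letters are smaller than $w[p]$.

Merge-sort counting on fragments of length $O(\rho)$ computes $c$ within (P1).

**Lemma 6.** For $\rho\le p<p'\le p+\rho$, the fragment $c[p-\rho..p']$ determines how $w[p]$ and $w[p']$ compare.

*Proof.* Slide the window $w[t-\rho..t]$ from $t=p$ to $t=p'$, and maintain the number of its letters smaller than $w[p]$. The count of the leaving letter is in $c[t-\rho]$, and two letters of one window compare as their counts do. The count of the entering letter, relative to the remaining $\rho$ letters, is in $c[t+1]$. If it differs from the count of $w[p]$, this decides the comparison. Otherwise $w[t+1]\le w[p]$, with equality exactly when the flag of $c[t+1]$ is set. ∎

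Compute a $3\rho$-synchronizing set $Y$ of $c$. A position $y$ is *periodic* if $c[y-\rho..y+9\rho)$ exists and has a period $\le\rho$. A maximal interval of periodic positions is a *zone*. By the periodicity lemma, the smallest period $\pi$ is constant on a zone.

The periodic positions between consecutive $y_1,y_2\in Y\cup\{-1,n-6\rho+1\}$ are exactly $[y_1+\rho+1,\,y_2-3\rho-1]$, and no element of $Y$ is periodic. So there are $O(n/\rho)$ zones. For each, we find $\pi$ and the least rotation of the period by prefix doubling on $O(\rho)$ symbols, again within (P1).

The *marks* are the elements of $Y$ together with every $\pi\lceil\rho/\pi\rceil$-th position of each zone, starting from its first position. The samples are the positions $y+10\rho<n$ for marks $y$. There are $O(n/\rho)$ of them, and they leave no gap longer than $O(\rho)$.

The *status* of $y$ says whether it is in $Y$, periodic (and with which period), or neither. It is determined by the shape of $w[y-2\rho..y+10\rho)$.

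**Lemma 7.** This set of samples is stable.

*Proof.* Let $y^-<y$ be consecutive marks. Suppose that the sample of $y$ has lcs at least $C\rho$ with another sample, for a large constant $C$. Then the statuses on $[y^--1,y]$ agree with those at the other sample. Neither side has an element of $Y$ or the start of a zone strictly between $y^-$ and $y$.

If $y^-\in Y$, or if $y^-$ and $y$ lie in one zone, the two gaps are therefore equal. Otherwise $y^-$ is the last mark of a zone $Z$. The gaps are then equal as soon as the match also reveals where $Z$ starts, for which lcs at least $C\rho+|Z|$ suffices. The first sample has loss $O(\rho)$. So the total loss is $O(\rho|S|)+\sum_Z|Z|=O(n)$. ∎

### 4.4 Fragments Inside Zones

Inside a zone, comparisons of nearby letters are periodic, but those of distant letters need not be. Divide each zone into *periods* that start at the least rotation.

**Lemma 8.** After $O(T)$ preprocessing in $O(n\log\sigma)$ bits, we can test $U\approx V$ in $\log^{O(1)}n$ time whenever $U$ and $V$ consist of whole periods of zones that have length $\ge\rho^2$ and the same $\pi$.

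*Proof.* By Lemma 6, all periods of a zone have one shape. Moreover, each residue class modulo $\pi$ is a strictly increasing, strictly decreasing or constant sequence.

Suppose that $X$ is a nondecreasing class and $X'$ a nonincreasing one. Then $X[j]$ and $X'[j']$ compare as they do within a period. To see this, move both indices to $\max(j,j')$ if $X<X'$, and to $\min(j,j')$ if $X>X'$. If $X=X'$, both are constant.

After checking the first two periods directly, we thus only need to compare the increasing classes among themselves, and likewise the decreasing ones. We treat the former; the latter follow by reversing the alphabet.

*Reduction to ordinary strings.* Let $X_0>X_1>\dots>X_{h-1}$ be the distinct increasing classes of a zone, ordered pointwise. Their common length is at most $\sigma$. Put $z=X_0X_1\cdots X_{h-1}$.

For $k\le k'$, let $C_{k,k'}[j]$ be the near code in $z$ of $X_k[j]$, taken at the end of $X_{k'}$. In this code we name the neighbour by its class and its index minus $j$. For $k<k'$, let $A_{k,k'}[j]$ be blank if $C_{k,k'}[j]=C_{k,k'-1}[j]$, and $C_{k,k'}[j]$ otherwise.

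Consider a fragment made of periods $j_1,\dots,j_2$. Call $j\in[j_1,j_2]$ *relevant* for a pair $k<k'$ if $X_k[j]\le X_{k'}[j_2]$. The relevant indices form a prefix of $[j_1,j_2)$, which shrinks as $k'$ grows. We claim that the increasing parts of $U$ and $V$ are OP if and only if, for every pair, they have equally many relevant indices and their strings $A_{k,k'}$ agree on them.

If $j$ is relevant, then in each class $k,\dots,k'$ the candidates for the neighbours of $X_k[j]$ have indices in $[j,j_2]$. So the shape of the fragment determines the codes. This proves necessity.

Conversely, $C_{k,k}[j]$ is the same for all $j<j_2$, so the strings $A$ determine all relevant codes. Process the letters of the fragment from right to left in $z$. For $X_k[j]$, let $k'$ be the last class for which $j$ is relevant, or $k$ if there is none. The fragment's letters in classes beyond $k'$ are all smaller than $X_k[j]$. If $k'=k$, its other later letters are all larger. Otherwise $C_{k,k'}[j]$ places $X_k[j]$ among them. This determines the shape and proves the claim.

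*Computing the strings.* The *level* of a pair $(k,k')$ is the highest bit in which $k$ and $k'$ differ. We process the $O(\log\rho)$ levels one at a time. For one level, apply Lemma 3 to each dyadic group of classes of the corresponding size, with its first half as the rows. The sorted input comes from merging at most $\rho$ monotone sequences. Over all zones, we obtain $O(n)$ triples.

Among the triples of one search and one pair of classes, the rows appear in monotone order. This is immediate for searches from rows. In a search from a column $e$, the row holds the largest letter of its class that is at most $z[e']$ or, in the mirrored search, smaller than $z[e]$. Both bounds are monotone along the class of $e$. So $O(\log\rho)$ partitioning and merging passes sort the triples by row, and as many again produce the non-blank entries of each $A_{k,k'}$. All this is within (P1).

*Comparing the strings.* Concatenate the strings of the current level over all zones of length $\ge\rho^2$, using blank strings for pairs of other levels. The result $A$ has length $O(\rho n)$. Encoding the runs of blanks within each string gives $O(n)$ symbols of $O(\log\sigma)$ bits. Store the position in $A$ of every $\lceil\log n\rceil$-th symbol. Lemma 2(a) then answers LCE queries on $A$ in $O(\log n)$ time.

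We cannot afford to keep this structure for all levels. Instead, select the positions of $A$ whose residue modulo $\rho^4$ is below $\rho^2$ or divisible by $\rho^2$. This is a difference cover [4]: any two positions reach selected ones after a common shift below $\rho^4$. Sort the $O(n/\rho)$ selected suffixes, keep their LCE values with a range-minimum structure, and discard the rest.

A query now needs only $O(\rho^4)$ individual entries of $A$. Each is recomputed by $O(\rho)$ binary searches in $w$. ∎

### 4.5 Arbitrary Fragments

**Large alphabets.** Let $U=w[i..j]$ and $V=w[i+\delta..j+\delta]$. If their length is at most $2\rho^2$, we test them letter by letter with Lemma 1. For longer fragments, the same lemma lets us trim $O(\rho)$ letters at both ends and check them afterwards.

Let $e=y+10\rho$ be the last sample not exceeding $j$. If $e+\delta$ is a sample, Lemma 5 decides the test. Suppose it is not, and that $U\approx V$. Every position in $[i+2\rho,y]$ has the same status as its shift by $\delta$. All these positions must be periodic, since otherwise $y+\delta$ would be a mark. So, after trimming, $U$ and $V$ satisfy the hypothesis of Lemma 8. If they do not satisfy it, we answer no.

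**Small alphabets.** Let $\mu[p]$ be the number of distinct letters between $p$ and the next occurrence of $w[p]$, or $0$ if there is no next occurrence. A right-to-left move-to-front scan has $O(\sigma\log\sigma)$ bits of state, so it computes $\mu$ in $O(n\log\sigma/\log n)$ time.

Now $U\approx V$ holds exactly when the last occurrences of their letters are at the same offsets, the letters at these offsets form OP strings, and $\mu$ agrees at all other offsets. Indeed, going from right to left, $\mu$ says which later letter each other position repeats. This test takes $O(\sigma)$ oracle calls and LCE queries on $\mu$.

A binary search on the length now gives the following result.

**Theorem 1.** After deterministic preprocessing in $O(T)$ time and $O(n\log\sigma)$ bits, the longest common prefix and the lexicographic order of the shapes of any two fragments of $w$ can be found in $\log^{O(1)}n$ time.

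## 5 The OPST Construction Algorithm

We sort the suffixes only approximately, into buckets of polylogarithmic size. Queries correct the error.

**Preprocessing.** Build the structure of Theorem 1. Let $Q\ge\log^5n$ be a polylogarithmic bound on the time for $\log n$ comparisons. Let $\tau$ be the least power of two that is at least $Q\log n$, and put
$$\Delta=\lceil\tau Q\log^3n\rceil,\qquad K=\Delta^5,\qquad D=\min\{2\sigma+1,\Delta^2\},\qquad q=KD^b.$$
Since $\log D=O(\lambda)$, we have $\log(qK)=O(\sqrt{\log n})$.

The *anchors* are the positive multiples of $\tau$ below $n$. In *layer* $t\in[0,\tau]$, anchor $s$ stands for the suffix starting at $s-t$. We divide the anchors evenly into $\lceil\log n\rceil$ *batches* and process one batch at a time.

**Combinatorial Results.** A pattern can have $2\sigma+1$ slots. Apart from a few exceptions, however, only polylogarithmically many are used by the letters before its occurrences.

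**Lemma 9.** There is a set of at most $n\log n/\Delta$ *irregular* anchors with the following property. Fix a shape $x$ and $0\le t<t'\le\tau$. Over all regular anchors $s$ such that $x$ occurs at $s-t$, the letter $w[s-t']$ takes at most $D$ slots of $x$.

*Proof.* Let $f(s,e)$ count the OP occurrences of $w[s..e)$ that start at multiples of $\tau$. Then $f(s-\tau,e)\le f(s,e)$. For an anchor $s<e$, call $(s,e)$ *light* if $f(s-\tau,e)\le f(s,e)/2$. Each $e$ is in at most $\log n$ light pairs. Declare an anchor irregular if it is in at least $\Delta$ light pairs.

For pairs that are not light, the shape of $w[s..e)$ determines that of $w[s-\tau..e)$, because two strict majorities of its occurrences intersect.

If $|x|\le\tau+\Delta$, then $x$ has at most $D$ slots. Otherwise write its occurrence as $w[s-t..e)$. For a regular $s$, some pair $(s,e-k)$ with $0\le k<\Delta$ is not light. For fixed $k$, the slot of $w[s-t']$ in $x$ without its last $k$ letters is therefore fixed. Those letters split it into at most $2k+1$ slots. Summing over $k$ gives $\Delta^2$. ∎

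The algorithm does not need to know which anchors are regular.

**Finding Slots.** A *request* consists of a layer $t<\tau$ divisible by $b$, a length $d$, and at most $K$ anchors $s$ whose fragments $x_s=w[s-t..s-t+d)$ have the same shape. Its answer lists the distinct slots of this shape taken by the $b$ letters preceding the fragments. For each of these letters, it also gives the index of its slot in the list, called its *name*. There are at most $\min\{2\sigma+1,bK\}$ names, so each has $O(\lambda)$ bits.

**Lemma 10.** Suppose that each anchor appears in one request for each $t=0,b,2b,\dots$, in this order. Then all requests can be answered in $O(n\log\sigma)$ bits and $O(T)$ time, plus $O(Q)$ time per listed slot.

*Proof.* For a small alphabet, each anchor keeps the letters ordered by their first occurrence from position $s-t$ onwards. The letters of $x_s$ form a prefix of this list, whose length is common to the request. A table lookup gives all $b$ slots, and another updates the list.

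For a large alphabet, we may assume $d>0$. We first perform the read at distance $d$ from the last position of each $x_s$. There are three cases.

*Case $d<4\tau$.* When its batch starts, each anchor gets a private table. We obtain it by applying Lemma 3 to all dyadic parts of $w[s-\tau..s+4\tau)$, which gives $O(\tau\log\tau)$ triples. Building the table takes $(\log\log n)^{O(1)}$ steps per letter. Fusion trees, if used, add $O(\tau\log\tau/b)=O(\tau\theta/b)$ time. The tables of one batch occupy $o(n\log\sigma)$ bits.

*Case $4\tau\le d<L$.* Let $\ell\le d<2\ell$. The anchors form a stable set, since only the first has a different gap. We precompute their roots at all scales with Lemma 5. Anchors with $s+2\ell\ge n$ are read in place, using $O(1)$ tables per scale.

For every other $s$, let $r_s$ be the $\ell$-root of $s+2\ell$. Shifting $w[s-\tau..s+2\ell]$ to end at $r_s$ preserves its shape. If all the $r_s$ of the request coincide, these anchors have the same answer, and we compute it once with the letter oracle.

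Otherwise we read at the shifted positions. Each anchor $r_s-3\ell/2$ is exposed, and its last $\ell/2$ letters have the shape of one fixed part of $x_s$. All these anchors are therefore $\ell$-active. By Lemma 4, the tables used have total length $O(n)$.

*Case $d\ge L$.* We use the precomputed codes. Each rare position is read at most once, for a total of $O(n/\log n)$ time. Anchors whose read includes a rare position get their slots from the letter oracle.

A code may point to another of the $b$ letters instead of into $x_s$. Follow the pointers until they reach $x_s$ or a missing neighbour, and keep the last tag other than *equal*, if there is one. The endpoint and the tag describe the slot in $x_s$, and each slot has at most two descriptions. Pointer jumping by sorting does this in $O(b\log^2b)$ steps. Finally, sort the descriptions of the request, name the distinct slots, and restore the order. All these steps are within (P1). ∎

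**The Algorithm.** In each layer, a batch is partitioned into *buckets*, which are lists of at most $K$ anchors. Each bucket has a *label*, which is a common prefix of the shapes of its suffixes and is stored as a fragment of $w$.

In layer $0$, we sort the suffixes, cut the list into buckets of size $K$, and take longest common prefixes as labels. We then advance in *rounds*. The round from layer $t_0$ to layer $t_0+b$ works as follows.

1. Sort the buckets by label and cut the list into *groups* of $q$ buckets. The *stem* $u$ of a group is the longest common prefix of its labels.
2. In each group, repeat the following for $j=1,\dots,b$ to obtain layer $t_0+j$.
   * (a) Split each bucket stably into *pieces*, according to the slot of the preceding letter in its label. The label of a piece is the old label extended to the left by that letter.
   * (b) Sort the pieces of the group by label. Pieces whose labels agree on the first $|u|+j$ codes form a *family*.
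   * (c) Within each family, greedily concatenate consecutive pieces into buckets of at most $K$ anchors. Label each bucket by the longest common prefix of the labels of its pieces.

By induction, all labels in layer $t_0+j$ of the group have length at least $|u|+j$. Also, the label of an anchor's bucket grows by at most one code per layer.

**Lemma 11.** The algorithm can be implemented in $O(T)$ time and $O(n\log\sigma)$ bits. Afterwards, the anchors of any bucket in any layer can be listed in $\log^{O(1)}n$ time.

*Proof.* At the start of a round, issue one request per bucket. Represent each anchor by a record of $O(\sqrt{\log n})$ bits. The record holds the anchor's index in its group, the $b$ names, and the ranks of the $b$ letters among themselves. The index gives back the anchor in constant time.

Step (a) is a stable binary radix sort of the packed records by one name. It takes $O(\lambda/\sqrt{\log n})=O(1/b)$ time per anchor. Concatenation in step (c) is cheaper.

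The remaining names must then be translated to the new label. Let the *key* of a remaining letter be its old name together with its comparison to the letter just prepended. Within a piece, the key determines the slot in the piece's label, and hence in every prefix of that label.

We radix-sort the keys of each piece, recording the bits needed to undo the sort. For each distinct key, the letter oracle finds the new slot. We number the distinct slots of each new bucket, substitute the names, and undo the sort. This takes $O(\lambda)$ passes over $O(b\lambda)$ bits per anchor, so again $O(1/b)$ time. The packed work thus totals $O(n/b)$.

All other work takes $O(Q)$ time per bucket, piece, listed slot, or distinct key of a piece. We count these objects in one layer, over all batches. There are $O(n/(\tau q)+\log n)$ groups. Applying Lemma 9 $j$ times, starting from the stem, shows that a group has at most $D^b$ families containing a regular anchor.

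A family with $k$ anchors yields at most $1+2k/K$ buckets. So $O(n/(\tau K))$ buckets contain a regular anchor. By Lemma 9, the regular anchors of such a bucket account for $O(bD^2)$ objects. An irregular anchor accounts for $O(b)$. Over all layers, the time is
$$O\!\left(\tau Qb\left(\frac{nD^2}{\tau K}+\frac{n\log n}{\Delta}\right)\right)=O\!\left(\frac n{\log n}\right).$$
Sorting layer $0$ takes $O(nQ/\tau)=O(n/\log n)$ time.

We keep layer $0$ explicitly. We also keep the sorted lists of buckets and pieces with their labels, prefix sums of sizes, and links. These take $O(n/\log n)$ words. Finally, each bucket keeps the sequence of names by which it was split, for $O(n\lambda)$ bits in total.

The $k$th anchor of a piece corresponds to the $k$th occurrence of the piece's name in its source bucket. So an anchor is traced back to layer $0$ in $O(\tau K)$ time. ∎

**Queries.** A *pattern* $P$ is the shape of a fragment of $w$, possibly followed by one more number. Theorem 1 and Lemma 1 let us compare patterns with labels. An anchor *matches* $P$ in a layer if the shape of its suffix starts with $P$. The match is *settled* if the label of its bucket starts with $P$, and *loose* otherwise.

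**Lemma 12.** In any batch and layer, a pattern has $O(\tau K)$ loose matches. They can be listed in $\log^{O(1)}n$ time.

*Proof.* The empty pattern has none. In layer $0$, loose matches lie in the buckets of the first and the last match.

Consider layer $t_0+j$, in the round starting at $t_0$. Let $P_k$ be the pattern obtained by deleting the first $k$ letters of $P$. A match of $P$ is a match of $P_1$ in the previous layer. If it is loose there, we find it recursively. It is then loose for $P$ as well, since labels grow by at most one code.

Suppose instead that it is settled for $P_1$ but loose for $P$. Then the label of its piece starts with $P$, while the label of its new bucket is shorter than $P$. Hence $|u|+j<|P|$, so the stem $u$ is shorter than $P_j$.

On the other hand, the anchor's label in layer $t_0$ had length at least $|P|-j$, so it started with $P_j$. Its group therefore contains a label that starts with $P_j$ and a label that does not. The former labels are contiguous in sorted order, so at most two groups have this property.

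In such a group, the new bucket contains both a piece whose label starts with $P$ and a piece whose label does not. Again there are at most two such buckets. Each layer thus adds candidates from at most four buckets. We find these buckets by binary search, list them by Lemma 11, test the candidates by Theorem 1, and remove duplicates. ∎

We can now implement the operations of Section 3. Operation 1 is arithmetic, operation 2 is Lemma 1, and operation 3 is Theorem 1.

For operation 4, layers $1,\dots,\tau$ contain every suffix exactly once, except for at most $\tau$ final suffixes, which we test directly. In each batch and layer, the settled matches fill an interval of the sorted bucket list. Prefix sums count them and select among them, and Lemma 12 supplies the other matches.

Operation 5 is a binary search for the depth at which the number of leaves changes. For operation 6, choose a number that produces the requested $\mathsf{LastCode}$ after the witness fragment, if there is one. Then ask for an occurrence of the extended pattern.

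For operation 7, let the node have pattern $P$ and $k$ children. We inspect the final suffixes directly, and in each batch and layer we proceed as follows.

* Inspect the loose matches of $P$ individually.
* Go through the buckets whose labels properly extend $P$, skipping from one child to the next by binary search.
* Inspect every anchor in a bucket labelled exactly $P$. Apart from one suffix that may end at the node, each is a loose match of a child. So there are $O(k\tau K)$ of them.

Sorting the children found completes the operation in $k\log^{O(1)}n$ time. This proves our main result.

**Theorem 2.** Let $w$ be a packed string of length $n$ over $[0,\sigma)$, where $2\le\sigma\le n$. A compressed representation of $\mathsf{OPST}(w)$ can be constructed deterministically in $O(n\log\sigma/\sqrt{\log n})$ time, using $O(n\log\sigma)$ bits in total. It supports operations 1–6 of Section 3 in $\log^{O(1)}n$ time, and operation 7 in $\log^{O(1)}n$ time per child.

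## 6 Related Work

Besides the complete tree, Crochemore et al. [6] build a version with some edge labels missing in $O(n\log\log n)$ expected time. Gawrychowski, Ghazawi and Landau [10] give an $O(\sigma n)$-time construction. Ganguly et al. [9] showed that $O(n\log\sigma)$ bits suffice to store an OP index with suffix array access. Gagie, Manzini and Venturini [8] give a smaller encoding for short patterns. The contribution here is the construction time and the working space.

Several ideas above have earlier sources. The changes of a near code are essentially the alternations counted by Wilber's funnel bound [19]. Redirecting reads to an extreme occurrence follows block trees [3]. The search in Lemma 5 is that of Manber and Myers [15], and the test for small alphabets adapts Baker's encoding for parameterized matching [2]. Munro, Navarro and Nekrich [16] process suffixes by residue classes. Alternating packed steps with occasional word-sized steps comes from Chan and Pătraşcu [5] and from wavelet tree construction [1, 17].

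We prove no time lower bound beyond the $\Omega(n\log\sigma/\log n)$ needed to read the input. Two non-constant binary strings are OP exactly when they are equal. A faster construction for $\sigma=2$ would therefore also give an index for ordinary substring counting in the same time.
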